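# Sorting arbitrarily many species into prescribed directions with one driven lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a single unbiased periodic force can send any number of particle species in independently chosen directions of a two dimensional dissipative lattice, even if the species differ only in mass or friction. The force need not be stronger than what is required to move each species on its own. A continuous size distribution can likewise be cut into arbitrary bins, each with its own direction. For unrestricted amplitudes we determine the attainable velocities up to the boundary of their range and find no trade-off between species. Losses can be made arbitrarily small, and at low temperature every initial condition yields the designed velocity up to an exponentially small error.

## Introduction

Sorting the constituents of a mixture by mass, size or friction is a recurring task in colloid science, biomedical analysis and atomic physics. Ratchets are attractive for this purpose because they convert an unbiased drive into a current whose direction depends on the particle [1,2]. Most sorters built on periodic potentials have two outputs. They send two chiral partners in opposite directions [3], for example, or extract one mass window through negative mobility [4].

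Some schemes go further. Bogunovic *et al.* [5] assign independent displacements along a channel to $N$ overdamped species, using two voltages and species-dependent depinning thresholds. Mirzaee-Kakhki *et al.* [6] guide up to six classes of magnetic rods along separate planar paths, using the fact that rods of different length fall into different topological classes. Such magnetic transport has recently been combined with machine learning [7]. These mechanisms are unavailable when particles differ only in inertia and friction, since all species then share the same equilibria and depinning force.

For that case Mukhopadhyay, Liebchen and Schmelcher [8] found numerically that a biharmonically shaken lattice emits different species along different rays (see Ref. [9] for further work on directional control). They separated three atomic masses and four windows of colloid radius. The windows cover about one fifth of the size range, and two of them are split between opposite rays. The directions are read off a bifurcation diagram and cannot be assigned freely.

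Here we keep the lattice of Ref. [8] and design the waveform. We prove that any number of species, or any binning of a continuous size distribution, can be sorted into prescribed directions with arbitrarily small loss. A quarter of the force used in Ref. [8] suffices. We also find the exact speed limit of simultaneous transport. Steering many systems with one input is the subject of ensemble control [10,11], from which we borrow the use of polynomial approximation. The idea of ending each manipulation with a stage that traps all species appears in Ref. [5].

## Setup

We consider noninteracting particles at positions $\mathbf r=(x,y)$ obeying

$$
m\ddot{\mathbf r}+\gamma\dot{\mathbf r}=\mathbf F(\mathbf r)+\mathbf f(t)+\sqrt{2\gamma\Theta}\,\boldsymbol\xi(t),\qquad \mathbf F=-\nabla V, \tag{1}
$$

$$
V=-V_0\cos k_xx\,(1+\cos k_yy).
$$

Here $m,\gamma,V_0>0$, $\Theta$ is the thermal energy and $\boldsymbol\xi$ is standard white noise. This is the model of Ref. [8] with the origin moved to a minimum. The minima, or wells, form the lattice $\Lambda=L_x\mathbb Z\times L_y\mathbb Z$, where $L_{x,y}=2\pi/k_{x,y}$. With $\mathbf d=(L_x/2,0)$ we have

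$$
\mathbf F(-\mathbf r)=-\mathbf F(\mathbf r),\qquad \mathbf F(\mathbf d-\mathbf r)=\mathbf F(\mathbf r). \tag{2}
$$

The force $\mathbf f$ is bounded, piecewise continuous and the same for all particles. A *drive* is a periodic force of zero mean.

A mixture consists of classes $K_1,\dots,K_N$, which are disjoint compact sets of pairs $(m,\gamma)$. A single species is a one-point class. We fix any initial ensemble that has a phase space density for each $(m,\gamma)$. A drive *sorts* the mixture with velocities $\mathbf v_j$ and loss $\varepsilon$ if, for each $j$:

1. At $\Theta=0$, $\mathbf r(t)-\mathbf v_jt$ stays bounded for at least a fraction $1-\varepsilon$ of class $j$.
2. There are $C,c>0$ such that, for all small $\Theta>0$, every particle of class $j$ and every initial state,

$$
\limsup_{t\to\infty}\big\langle|\mathbf r(t)/t-\mathbf v_j|\big\rangle\le Ce^{-c/\Theta}. \tag{3}
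$$

By Markov's inequality, the fraction that misses a fixed angular detector around $\mathbf v_j\neq0$ is then exponentially small.

Finally, fix an amplitude bound $A>0$. A *move* with displacements $\mathbf n_1,\dots,\mathbf n_N\in\Lambda$ is a force of finite duration, with $\sup|\mathbf f|<A$, after which a noiseless particle of class $j$ that started at rest at the origin relaxes to the well $\mathbf n_j$.

## Independent steering and sorting of many species

We first state what the lattice can do. Define

$$
A_*(m,\gamma)=\min\Big\{V_0\max(2k_x,k_y),\ \gamma\sqrt{8V_0/m}\Big\}. \tag{4}
$$

**Theorem 1 (any number of species).** *Take $N$ species with pairwise different $(m_j,\gamma_j)$. A move with displacements $(\mathbf n_1,\dots,\mathbf n_N)$ exists if and only if each species $j$, taken alone, admits a move with displacement $\mathbf n_j$. All displacements are possible if $A>\max_jA_*(m_j,\gamma_j)$. Whenever the move exists, and for every $\varepsilon>0$, a drive with $\sup|\mathbf f|<A$ sorts the mixture with loss $\varepsilon$ and velocities $\mathbf v_j=\mathbf n_j/T'$, for some common $T'>0$.*

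Adding species therefore costs no extra force. Since lattice directions are dense, all $N$ angles can be prescribed to any accuracy.

**Theorem 2 (continuous distributions).** *Let $m(s)$ and $\gamma(s)$ be smooth and positive near a compact interval $I$, with $m',\gamma'\ge0$ and $m'+\gamma'>0$. Let $A>\max_IA_*$. Divide $I$ into finitely many intervals, or bins, and assign any $\mathbf n_j\in\Lambda$ to bin $j$. For every $\varepsilon>0$, after discarding a set of $s$ of total length below $\varepsilon$, a drive with $\sup|\mathbf f|<A$ sorts the bins with loss $\varepsilon$ and velocities $\mathbf n_j/T'$, for some common $T'>0$.*

This covers colloids of radius $s$, for which $m\propto s^3$ and $\gamma\propto s$. The colloidal example of Ref. [8] has $V_0=0.17$ and $2k_x=k_y=2$, so $A_*\le0.34$, whereas the force used there reaches at least $\sqrt2$. For its Na, Rb and Cs mixture ($V_0=0.1679$, $\gamma=0.01$, $m\ge0.23$) we obtain $A_*<0.025$, compared with at least $3\sqrt2$.

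Stronger drives also fix the speeds. Let $\mathcal C$ be the convex hull of the values of $\mathbf F$. It contains $(\pm2V_0k_x,0)$ and $(0,\pm V_0k_y)$, so the origin is an interior point.

**Theorem 3 (exact speed limit).** *For every drive and temperature, all limit points of $\gamma\mathbf r(t)/t$ lie in $\mathcal C$ almost surely. Conversely, suppose that $a=\gamma/m$ takes different values at different points of $K_1\cup\dots\cup K_N$. Choose any $\mathbf v_j^*$ such that $\gamma\mathbf v_j^*$ is interior to $\mathcal C$ throughout $K_j$. Then for every $\varepsilon>0$ some drive sorts the mixture with loss $\varepsilon$ and $|\mathbf v_j-\mathbf v_j^*|<\varepsilon$.*

For $N$ species, the closure of the attainable velocities is thus the product $\prod_j(\mathcal C/\gamma_j)$. The hypothesis on $a$ holds for both the colloids and the atoms.

## Discussion

We now prove these statements. We first construct finite manipulations at $\Theta=0$, and then show that repeating them captures the ensemble and withstands noise. All constants are uniform over the compact set of $(m,\gamma)$ in the mixture.

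### Traps and a weak tilt

Let $H=V_0\,\mathrm{diag}(2k_x^2,k_y^2)$ be the Hessian at a well. Along $m\ddot{\mathbf q}+\gamma\dot{\mathbf q}=-H\mathbf q+\mathbf g$, the function

$$
\mathcal L=\tfrac m4\big(|\dot{\mathbf q}|^2+|\dot{\mathbf q}+a\mathbf q|^2\big)+\tfrac12\mathbf q\cdot H\mathbf q \tag{5}
$$

satisfies

$$
\dot{\mathcal L}=-\tfrac\gamma2|\dot{\mathbf q}|^2-\tfrac a2\mathbf q\cdot H\mathbf q+(\dot{\mathbf q}+\tfrac a2\mathbf q)\cdot\mathbf g .
$$

Hence a small ellipsoid $Q=\{\mathcal L\le\rho\}$ lies in the basin of the well. Moreover, the flow points strictly into $Q$ for all sufficiently weak forces. We fix such a $Q$ and write $Q+\mathbf n$ for its translates.

The static lattice is degenerate, because $\mathbf F$ vanishes on the whole line $y=L_y/2$. A weak tilt removes this degeneracy.

**Lemma 1.** *Let $\mathbf f=b\mathbf e_y$ with $b>0$ small enough. Every trajectory converges to a hyperbolic equilibrium. There is one stable equilibrium per cell, and it lies in the interior of the corresponding translate of $Q$. The basins of the stable equilibria are open, and their union has full measure.*

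*Proof.* The condition $\nabla V=b\mathbf e_y$ forces $\cos k_xx=\pm1$ and $\cos k_yy=\pm\kappa$, where $\kappa^2=1-(b/V_0k_y)^2$. At these points the Hessian is diagonal, with entries

$$
\pm V_0k_x^2(1\pm\kappa),\qquad \pm V_0k_y^2\kappa . \tag{6}
$$

All four equilibria per cell are hyperbolic, and only the one near the well is stable.

It remains to exclude running solutions. Eventually $|\dot{\mathbf r}|\le R$, with $R$ independent of $b$. On the lines $k_yy=\pi/2\bmod2\pi$ we have $|\mathbf F|\ge V_0\min(k_x,k_y)$, so these lines carry no equilibria for small $b$. By compactness, a trajectory starting on such a line with speed at most $R$ dissipates at least some $E_0>0$ in the next unit of time, with $E_0$ independent of $b$.

Put $\ell=\lceil R/L_y\rceil$. Travelling $n$ cells in $y$ then dissipates at least $nE_0/\ell-O(1)$, while the tilt supplies at most $nbL_y+O(1)$. Since $m|\dot{\mathbf r}|^2/2+V$ is bounded, $y$ stays bounded once $bL_y<E_0/\ell$.

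LaSalle's principle, applied to $m|\dot{\mathbf r}|^2/2+V-by$ with $x$ taken modulo $L_x$, now gives convergence. The stable manifolds of the unstable equilibria have measure zero. ∎

We fix such a $b<A$, small enough that both $\pm b\mathbf e_y$ keep $Q$ invariant and $Q$ contains only the stable equilibrium. A state has *label* $\mathbf n$ if, under the tilt, it converges to the stable equilibrium in $Q+\mathbf n$. Labelled states form an open dense set, and all states in $Q+\mathbf n$ have label $\mathbf n$.

Our building unit is a *block*. This is a force of finite duration $\tau$ with $\int\mathbf f\,dt=0$ which, for class $j$, maps an ellipsoid $B\subset Q$ into the interior of $B+\mathbf n_j$. The ellipsoid is centred on the rest state and may depend continuously on $(m,\gamma)$.

Every move yields a block within the same amplitude bound. After the move, wait until class $j$ is inside $Q+\mathbf n_j$, and cancel the accumulated impulse with a weak constant force. By continuity a small $B$ is then mapped into $Q+\mathbf n_j$, and further waiting brings its image inside $B+\mathbf n_j$. Lemma 3 below turns any block into a sorting drive. It therefore suffices to construct moves or blocks.

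### Moving one species and leaving the others in place

The displacements of moves form a group $\mathcal G\subset\Lambda^N$. They add when two moves are separated by a long wait, and they change sign under $\mathbf f\to-\mathbf f$ by Eq. (2).

A single species can reach all of $\Lambda$ if $A>A_*$. The axes $y=0$ and $x=0$ are invariant under forces directed along them. On each axis the particle is a pendulum, with barrier at most $4V_0$ and restoring force at most $V_0\max(2k_x,k_y)$. Dragging it slowly to the next well gives the first bound in Eq. (4).

For the second bound, take the orbit that falls from the barrier top at a small friction $\eta$, and reverse it in time. In Eq. (1) this climb requires $\mathbf f=(\gamma+\eta)\dot{\mathbf r}$, with $|\dot{\mathbf r}|\le\sqrt{8V_0/m}$. Follow it by the free fall into the next well. Joining these orbits near the equilibria in finite time costs an arbitrarily small force.

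To treat several species, we choose $b$ such that, for $i\ne j$, the polynomials $m_i\lambda^2+\gamma_i\lambda+\mu_i$ and $m_j\lambda^2+\gamma_j\lambda+\mu_j$ have no common root. Here $\mu_i,\mu_j$ are any entries of Eq. (6) belonging to the same axis. This excludes only finitely many $b$, as the resultant

$$
(m_i\mu_j-m_j\mu_i)^2-(m_i\gamma_j-m_j\gamma_i)(\gamma_i\mu_j-\gamma_j\mu_i)
$$

is a nonconstant polynomial in $\kappa$. Indeed, $\mu_i$ and $\mu_j$ are affine in $\kappa$ with nonzero slopes of equal magnitude. The $\kappa^2$ term therefore vanishes only if $m_i=m_j$ and the slopes agree. In that case the linear coefficient is the slope times $m_i(\gamma_i-\gamma_j)^2\neq0$.

Let $G_j\subset\Lambda$ be the subgroup of displacements that a move can give to species $j$ while all other species return to their starting well.

**Lemma 2.** *Suppose species $j$ can reach the state $Z$ from rest at the origin with $\sup|\mathbf f|<A$. Then $Z$ has a neighbourhood in which all labels agree modulo $G_j$.*

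*Proof.* Start all species at rest at the origin, drive species $j$ to $Z$, and then apply the tilt. Every species converges to an equilibrium. Suppose that some $i\neq j$ converges to an unstable one.

In a late window $[t_1,t_1+1]$, replace the path $\mathbf r_j$ by $\mathbf r_j+\boldsymbol\varphi$, where $\boldsymbol\varphi$ is smooth, small and supported in the window. Define the force by inserting this path into Eq. (1) for species $j$. The force stays close to $b\mathbf e_y$, and species $j$ returns exactly to its old trajectory. To first order the force changes by $D_j\boldsymbol\varphi$, where

$$
D_j=m_j\partial_t^2+\gamma_j\partial_t+\nabla\nabla V(\mathbf r_j(t)).
$$

We claim that, for large $t_1$, the map from $\boldsymbol\varphi$ to the state of species $i$ at $t_1+1$ has a surjective derivative. Any nonzero linear functional of the variation of that state has the form $\int\boldsymbol\psi\cdot D_j\boldsymbol\varphi\,dt$, with $\boldsymbol\psi\ne0$ solving the adjoint equation $D_i^\dagger\boldsymbol\psi=0$. If it vanishes for all $\boldsymbol\varphi$, then also $D_j^\dagger\boldsymbol\psi=0$.

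If this happened for arbitrarily late windows, we could normalize $\boldsymbol\psi$ and pass to a limit. The result would be a nonzero common solution of the two constant-coefficient equations at the limiting equilibria. Their Hessians are diagonal, so one component would yield a common characteristic root. This contradicts the choice of $b$ and proves the claim.

Thus small $\boldsymbol\varphi$ move species $i$ over an open set, and an arbitrarily small one gives it a label. Species that already have labels keep them. After at most $N-1$ windows, all species other than $j$ have labels.

In one more window, let $\boldsymbol\varphi$ start with zero value and slope and end with arbitrary small ones. This places species $j$ anywhere in a neighbourhood $U$ of its unperturbed state, without changing the other labels. If two states in $U$ have labels $\mathbf n$ and $\mathbf n'$, switching off the tilt at a late time gives two moves that differ only for species $j$. Hence $\mathbf n-\mathbf n'\in G_j$. The preimage of $U$ under the tilted flow is the required neighbourhood of $Z$. ∎

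*Proof of Theorem 1.* Necessity is immediate. Suppose that species $j$ alone admits the displacement $\mathbf n_j$, and follow its path from the origin into the interior of $Q+\mathbf n_j$. By Lemma 2 and the density of labelled states, each point of the path determines a coset of $G_j$, and this coset is locally constant. It equals $G_j$ at the start and $\mathbf n_j+G_j$ at the end. Therefore $\mathbf n_j\in G_j$. Adding the resulting $N$ moves gives $(\mathbf n_1,\dots,\mathbf n_N)\in\mathcal G$. ∎

### Cutting a continuous distribution into bins

*Proof of Theorem 2.* Call a step function $\mathbf n(s)$ *realizable* if, for every $\varepsilon>0$, some move produces it on a compact subset of $I$ whose complement has length below $\varepsilon$. These functions again form a group. It suffices to realize a displacement by one cell, along either axis, on an arbitrary subinterval.

We treat the $x$ axis, as the other is analogous. There

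$$
m\ddot x+\gamma\dot x=-W'(x)+f,\qquad W=-2V_0\cos k_xx .
$$

After a force of finite duration, each particle converges to a well or to a barrier top. We call $s$ *critical* in the second case. The critical set is closed, and the final well is locally constant outside it.

Near a critical value, let $h(s,f)$ be the signed distance from the stable manifold of the top at a late time. This function is smooth, its zeros are the critical values, and its sign selects one of the two adjacent wells. Its variation with the force is

$$
\delta h=\int\psi_s\,\delta f\,dt,\qquad m\ddot\psi_s-\gamma\dot\psi_s+W''(x(t))\psi_s=0,
$$

where $\psi_s$ is the decaying solution.

Let $\lambda(s)>0$ solve $m\lambda^2+\gamma\lambda=|W''_{\rm top}|$. Our assumptions give $\lambda'<0$. The coefficient $W''(x(t))$ converges exponentially, so by Levinson's theorem [12] $\psi_s$ and its first two derivatives are asymptotic to those of a nonzero multiple of $e^{-\lambda(s)t}$. Also, $\psi_s$ is analytic in $t$ once the force has ended. Hence the functions $\psi_s$ for distinct critical values are linearly independent on every later time interval.

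Fix $s_1\in I$. We proceed in four steps, each perturbation being small and applied in a window after the previous force has ended.

*(a) Make $s_1$ critical.* Take the move along the axis that carries $s_1$ to the next well, and cut it off at a variable time. Early and late cuts lead to different wells. Since basins are open, some cut makes $s_1$ critical.

*(b) Make $s_1$ a simple zero of $h$.* Perturb the path of $s_1$ by a compactly supported $\varphi$, as in Lemma 2. This keeps $s_1$ critical. The sensitivity $u=\partial_sx$ obeys

$$
m\ddot u+\gamma\dot u+W''(x)u=-m'\ddot x-\gamma'\dot x .
$$

Varying this equation and integrating by parts gives

$$
\delta(\partial_sh)=-\int\big[m'\ddot\psi-\gamma'\dot\psi+W'''(x)\,u\,\psi\big]\varphi\,dt ,\qquad \psi=\psi_{s_1}. \tag{7}
$$

Since $W'''$ vanishes at the top, $W'''(x)=O(e^{-(\lambda+a)t})$, while $u=O(e^{\lambda t})$. The bracket is thus asymptotic to $(m'\lambda^2+\gamma'\lambda)\psi\neq0$. A small late perturbation therefore achieves $\partial_sh\ne0$.

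*(c) Make all other zeros simple.* A neighbourhood $J$ of $s_1$ now contains no other critical value, and this persists under small perturbations $\varphi$. For every critical $s\notin J$, some $\varphi$ changes $h(s,f)$ to first order. Otherwise $\psi_s$ would solve the adjoint equation of $s_1$, first in the window and then, by analyticity, at all later times. That is impossible because $\lambda(s)\ne\lambda(s_1)$.

By compactness, finitely many functions $\varphi$ serve all these $s$. By the parametric form of Sard's theorem, an arbitrarily small linear combination of them makes every zero simple. The critical values then form a finite set $s_1,\dots,s_p$.

*(d) Shift one zero.* The functions $\psi_{s_1},\dots,\psi_{s_p}$ are independent. For every $\tilde s_1$ near $s_1$, the implicit function theorem therefore gives a nearby force with critical values $\tilde s_1,s_2,\dots,s_p$. The two forces lead to the same wells, except between $s_1$ and $\tilde s_1$, where the wells differ by one cell. By the group property, a one-cell displacement on that interval alone is realizable.

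This holds near every $s_1\in I$. Connectedness of $I$ gives all subintervals, and hence all step functions. ∎

### Reaching the speed limit

*Proof of Theorem 3.* Integrate Eq. (1) and divide by $t$. The drive, the inertial term and the noise contribute $o(1)$ almost surely. What remains is a time average of $\mathbf F$, which lies in $\mathcal C$.

For the converse we construct a block in three steps.

*(a) A moving trap for each class.* Take $\tau$ large and let $\mathbf n_j\in\Lambda$ be nearest to $\tau\mathbf v_j^*$. Let $\mathbf X(t)$ run straight from rest at $0$ to rest at $\mathbf n_j$, at constant speed except for smooth ramps of duration $\sqrt\tau$. Then $m\ddot{\mathbf X}+\gamma\dot{\mathbf X}$ stays within $o(1)$ of the segment from $0$ to $\gamma\mathbf v_j^*$, which is interior to $\mathcal C$. Hence there are $\theta\in(0,1)$ and finitely many points $\mathbf r_l$ with

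$$
m\ddot{\mathbf X}+\gamma\dot{\mathbf X}=(1-\theta)\sum_l\alpha_l\mathbf F(\mathbf r_l),\qquad \alpha_l\ge0,\quad \sum_l\alpha_l=1 .
$$

Barycentric coordinates in a triangulation make the $\alpha_l$ continuous in $(m,\gamma,t)$.

With $\mathbf q=\mathbf R-\mathbf X$, consider the auxiliary equation

$$
m\ddot{\mathbf R}+\gamma\dot{\mathbf R}=\theta\,\mathbf F(\mathbf q)+\frac{1-\theta}2\sum_l\alpha_l\big[\mathbf F(\mathbf r_l+\mathbf q)+\mathbf F(\mathbf d-\mathbf r_l+\mathbf q)\big]. \tag{8}
$$

By Eq. (2), the second term in each bracket equals $\mathbf F(\mathbf r_l-\mathbf q)$. The terms linear in $\mathbf q$ therefore cancel in the sum, leaving

$$
m\ddot{\mathbf q}+\gamma\dot{\mathbf q}=-\theta H\mathbf q+O(|\mathbf q|^2).
$$

Equation (5), with $H$ replaced by $\theta H$, provides a small ellipsoid $B\subset Q$ that Eq. (8) maps into the interior of $B+\mathbf n_j$.

*(b) Rapidly shifted lattices.* The right side of Eq. (8) is a weighted average of $\mathbf F(\mathbf R+\boldsymbol\sigma-\mathbf X)$ over the shifts $\boldsymbol\sigma=0,\ \mathbf r_l,\ \mathbf d-\mathbf r_l$. Let $\boldsymbol\zeta(t)=\boldsymbol\sigma-\mathbf X(t)$ cycle rapidly through these shifts, with time fractions equal to the weights. Compare Eq. (8) with

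$$
m\ddot{\mathbf R}+\gamma\dot{\mathbf R}=\mathbf F(\mathbf R+\mathbf z(t)). \tag{9}
$$

This is the usual averaging argument. By Gronwall's inequality, the difference of the two solutions is at most a constant times the largest time integral of the force difference along the solution of Eq. (8). The constant does not depend on $\mathbf z$. For $\mathbf z=\boldsymbol\zeta$, that integral tends uniformly to zero with the cycle time.

Since $\mathbf F$ is bounded and Lipschitz, we may use any $\mathbf z$ for which $\int_0^\tau\min(1,|\mathbf z-\boldsymbol\zeta|)\,dt$ is uniformly small. In particular, a short moving average lets us assume that $\boldsymbol\zeta$ is continuous in $(m,\gamma,t)$.

*(c) One force for all shifts.* Write $\mathbf f=\dot{\mathbf J}$, with $\mathbf J$ smooth and supported inside $(0,\tau)$, so that the total impulse vanishes. Let $\mathbf z$ solve $m\dot{\mathbf z}+\gamma\mathbf z=\mathbf J$ with $\mathbf z(0)=0$. Then $\mathbf R=\mathbf r-\mathbf z$ obeys Eq. (9) exactly.

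Take a narrow smooth bump $\chi\ge0$ supported just after $0$, and a polynomial $\mathbf P$ with vector coefficients. After the pulse $\mathbf J(t)=\mathbf P(-\partial_t)\chi(t-t_k)$, integration by parts gives

$$
\mathbf z(t)=\Big[\mathbf z(t_k)+\frac{\mathbf P(a)}m\int e^{at'}\chi(t')\,dt'\Big]e^{-a(t-t_k)} . \tag{10}
$$

As $a$ is injective on the mixture, every continuous function of $(m,\gamma)$ there is a continuous function of $a$. By Weierstrass' theorem we can choose $\mathbf P$ so that the bracket is uniformly close to $\boldsymbol\zeta(t_k)$. For $N$ species, Lagrange interpolation of degree $N-1$ does this exactly.

Apply such pulses at closely spaced times $t_k$, each lasting a small fraction of the spacing. Between pulses, $\mathbf z$ is uniformly close to $\boldsymbol\zeta$. During a pulse it may be large, but the pulses occupy an arbitrarily small total time, so the condition in (b) holds. A final pulse makes $\mathbf z(\tau)$ and $\dot{\mathbf z}(\tau)=-a\mathbf z(\tau)$ arbitrarily small.

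Equation (1) then maps $B$ into the interior of $B+\mathbf n_j$. This is a block with $\mathbf n_j/\tau$ as close to $\mathbf v_j^*$ as we wish, and Lemma 3 completes the proof. ∎

### Capture and thermal noise

The last step compares the probabilities of escape and capture, in the spirit of Freidlin and Wentzell [13].

**Lemma 3.** *Given a block and $\varepsilon>0$, some drive sorts the mixture with loss $\varepsilon$ and velocities $\mathbf n_j/T'$, where $\tau<T'<(1+\varepsilon)\tau$. It consists of copies of the block and forces of magnitude at most $b$.*

*Proof.* One period consists of the constant forces $b\mathbf e_y$, $-b\mathbf e_y$ and $0$, each applied for an integer time $t_1$, followed by $M$ blocks. Its mean is zero and its length is $T=3t_1+M\tau$. We put $T'=T/M$, and choose $M$ last so that $T'<(1+\varepsilon)\tau$. Let $t_*$ be an integer time in which the free flow maps $Q$ into the interior of $B$, and take $t_1\ge t_*$.

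*Zero temperature.* By Lemma 1, for large $t_1$ the first stage brings a fraction at least $1-\varepsilon$ of each class into $Q+\Lambda$. These particles are in $B+\Lambda$ when the blocks begin. They then advance by exactly $M\mathbf n_j$ in every period.

*Escape.* Let $\mathbf w(t)$ be the time integral of the noise force. On finite intervals the solution is a Lipschitz function of $\mathbf w$ in the supremum norm.

Divide the period into segments of lengths $1$, $t_*$ and $\tau$. Each maps a trap ($Q$ or $B$) into the interior of the next, with a margin independent of $t_1$ and $M$. These inclusions persist if the increments of $\mathbf w$ on every segment stay below a fixed tolerance. By Gaussian tail bounds, a particle starting in $B+\Lambda$ fails to arrive in the trap displaced by $M\mathbf n_j$ with probability at most $Ce^{-c/\Theta}$. Here $c>0$ is independent of $t_1$ and $M$.

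The velocity is the sum of a decaying term, a bounded term and a Gaussian term of variance at most $\Theta/m$ per component. Take $R=2+(\max|\mathbf F|+\sup|\mathbf f|)/\gamma$, and decrease $c$ so that $c\le m/2$. At late times $|\dot{\mathbf r}|>R$ then has probability at most $e^{-c/\Theta}$.

*Capture.* Take any state with $|\dot{\mathbf r}|\le R$. Perturbing its path during the first unit of time shows that extra forces $\mathbf g$ with $\int|\mathbf g|^2dt<2\gamma c$ reach a whole neighbourhood of the unperturbed endpoint. One of them therefore reaches a labelled state, which enters the interior of $Q+\Lambda$ in finite time. The same $\mathbf g$ works for nearby states and parameters. By compactness modulo $\Lambda$, finitely many $\mathbf g$ and one $t_1$ serve all of them. We fix $t_1$ at least this large.

If $\mathbf w$ stays within some $\eta>0$ of $\int_0^t\mathbf g\,dt'$ throughout the period, the particle ends in $B+\Lambda$. The Cameron–Martin formula and Jensen's inequality give, for small $\Theta$,

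$$
\Pr\Big(\sup_t\Big|\mathbf w-\int_0^t\mathbf g\Big|<\eta\Big)\ \ge\ e^{-\int|\mathbf g|^2/(4\gamma\Theta)}\Pr\big(\sup_t|\mathbf w|<\eta\big)\ \ge\ \tfrac12e^{-c/2\Theta}.
$$

*Balance.* Let $p_k$ be the probability of being outside $B+\Lambda$ at time $kT$. For large $k$ the preceding bounds give

$$
p_{k+1}\le p_k+Ce^{-c/\Theta}-\tfrac12e^{-c/2\Theta}\big(p_k-e^{-c/\Theta}\big).
$$

Hence $\limsup_k p_k\le C'e^{-c/2\Theta}$.

At late times, the well nearest to the particle thus advances by exactly $M\mathbf n_j$ per period, except with probability $O(e^{-c/2\Theta})$. This advance has a bounded second moment, because the velocity has. By the Cauchy–Schwarz inequality, its mean absolute deviation from $M\mathbf n_j$ is $O(e^{-c/4\Theta})$. Summing over periods proves Eq. (3), with $c/4$ in place of $c$. ∎

## Conclusions

We have shown that one lattice and one unbiased force can sort any finite number of species, or any binning of a polydisperse mixture, into prescribed directions. The displacements available to a finite mixture at a given force are exactly those available to its members separately. With unrestricted force and distinct damping rates, the same independence extends to velocities, up to the limit set by force balance.

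These results establish what is possible, but they do not optimize its cost. Theorems 1 and 2 give no lower bound on the speed, and their waveforms are not obtained in closed form. Theorem 3 uses pulses that can be very strong. The admissible temperature depends on the drive and may be low when the species are numerous or very similar. Quantifying the relation between resolution, amplitude and sorting time, and including interactions, remain open problems.
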